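\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\stack}{\overline{\mathcal M}_{0,n}(X,\beta)}
\newcommand{\MG}{\mathcal M_{\Gamma}}
\newcommand{\CG}{\mathfrak M_{\Gamma}}
\newcommand{\VG}{\mathcal V_{\Gamma}}
\newcommand{\AG}{\mathrm{Aut}_{\Gamma}}
\newcommand{\J}{\mathcal J}
\newcommand{\PP}{\mathbb P}
\newcommand{\cs}{\mathbb C^{\star}}
\newcommand{\OO}{\mathbb O}
\newcommand{\KK}{\mathbb K}

\begin{document}

\title[Tautological classes via solvable group actions]{Tautological Classes on the Moduli Spaces of Stable Maps via Solvable Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In \cite{O1}, Oprea proved that every rational Chow class on the stack of genus zero stable maps to $\PP^r$ is tautological, and that the Chow groups agree with the cohomology. His proof cuts the stack into locally closed pieces, and produces spanning cycles of maps with prescribed dual graph and prescribed contact with linear subspaces. The classes are also tautological for $SL$ flag varieties \cite{O2}, and for $\PP^r$ the ring has been presented \cite{MM}. These results concern homogeneous targets, whose moduli stacks are smooth. Here we extend the theorem to targets which need be neither homogeneous nor smooth. They include all Schubert varieties and all normal projective toric and horospherical varieties. The moduli stacks are then, in general, singular and reducible.

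We first describe the targets and the tautological classes. Let $X$ be a reduced projective scheme such that:
\begin{itemize}
\item[$(*)$] \emph{a connected solvable linear algebraic group $B$ acts on $X$ with finitely many orbits and with connected stabilizers.}
\end{itemize}
For each orbit $O$ we fix a \emph{resolution}. This is a smooth equivariant compactification $Z_O\to X$ of $O$ with normal crossings boundary, partitioned into invariant \emph{pieces}; see section 1.1. Resolutions always exist, and any choice will do. A stable map to $X$ has a decorated dual tree $\Gamma$:
\begin{itemize}
\item The generic point of a component $C_v$ maps to an orbit $O_v$, so that $C_v$ lifts to $Z_{O_v}$.
\item The flags at $v$ are the markings and nodes on $C_v$, together with the remaining points where the lift meets the boundary.
\item For each flag $h$ we record the contact orders with the boundary, and the piece $S_h$ containing the image of the point.
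\end{itemize}
Let $\MG$ be the stack of maps whose tree is identified with $\Gamma$. It has an evaluation morphism $ev$ to $S_\Gamma=\prod_h S_h$.

\begin{definition}\label{def}
Let $Y\subset S_\Gamma$ be a closed subvariety, invariant under the action of $B$ on each factor. The closure in $\stack$ of the image of $ev^{-1}(Y)$ is a \emph{tautological cycle}. A rational Chow class is \emph{tautological} if it is a linear combination of such cycles.
\end{definition}

For $X=\PP^r$ with a Borel subgroup, the resolutions are linear subspaces and the pieces are the orbits. The tautological cycles are then Gathmann spaces \cite{G} of maps to linear subspaces, with linear incidence conditions, glued along a tree. These are cycles of the kind which span in item (6) of \cite[Theorem 1]{O1}, and which are rewritten there in terms of evaluation classes. On a reducible stack we keep the cycles themselves as generators.\\

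{\bf Theorem.} {\em If $X$ satisfies $(*)$, then for all $n$ and $\beta$ every rational Chow class on $\stack$ is tautological.}\\

The torus action cannot prove this alone: theorem \ref{counter} gives a smooth threefold with isolated fixed points for which the Chow groups are infinite dimensional. We use the loop group of $B$ instead. Arbitrary germs of maps at the special points define a $B$-bundle on each component of the domain. It has degree zero, so it is trivial, and a trivialization corrects the germs to a global map. Thus $\MG$ is a \emph{retract of a space of jets}, and its Chow groups are controlled by local conditions. For $X=\PP^1$ and $B=\mathbb G_a$, the retraction builds a rational function from its principal parts.

Several of the ingredients have appeared elsewhere. Perrin \cite{Pe} studied rational curves on minuscule Schubert varieties by lifting them to Bott--Samelson resolutions. For toric targets, the maps from $\PP^1$ with given contact orders have a well known explicit description; see \cite{Ra}. Our jet spaces are contact loci in the sense of \cite{ELM}. The retraction is a geometric counterpart of the Euler products which occur in the theory of motivic height zeta functions \cite{CL}, \cite{Bi}.

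To state the full result, let $\CG$ be the product over the vertices of $\Gamma$ of the stacks of smooth rational curves marked by the incident flags. Call a variety \emph{elementary} if it is a retract of the complement of a hyperplane arrangement in an affine space. A resolution is elementary if all its pieces are.

\begin{theorem}\label{main}
Let $X$ satisfy $(*)$. The stack $\stack$ is the disjoint union of finitely many nonempty locally closed substacks $\VG$, one for each decorated tree $\Gamma$ of class $\beta$ with $n$ numbered legs, such that:
\begin{itemize}
\item[(1)] The decomposition is filterable: in a suitable ordering of the trees, the union of the first $k$ strata is closed for every $k$.
\item[(2)] The stack $\MG$ is smooth and irreducible, of the dimension given in \eqref{dim}. The morphism $[\MG/\AG]\to\VG$ is finite, and is an equivalence on geometric points.
\item[(3)] Every \emph{integral} Chow class on $\VG$ is the image of a class on $[\MG/\AG]$ pulled back from $[(\CG\times S_\Gamma)/\AG]$.
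\item[(4)] Every rational Chow class on $\stack$ is tautological.
\end{itemize}
If the resolutions are elementary, then in addition:
\begin{itemize}
\item[(5)] The closures of the $\VG$ span the rational Chow groups. In {\rm(3)}, the factor $S_\Gamma$ may be omitted.
\item[(6)] The cycle map $A_k(\stack)\to W_{-2k}H_{2k}(\stack)$ onto the part of lowest weight is an isomorphism. For odd $j$ we have $W_{-j}H_j=0$. All the homology is of Hodge--Tate type.
\end{itemize}
\end{theorem}

\begin{theorem}\label{examples}
The following satisfy $(*)$ and have elementary resolutions:
\begin{itemize}
\item[(i)] Schubert varieties in the flag varieties of semisimple or Kac--Moody groups;
\item[(ii)] normal projective horospherical varieties, in particular toric varieties;
\item[(iii)] the projective space of square matrices, with the action of pairs of triangular matrices;
\item[(iv)] closed invariant subsets of products of the above, for instance the generic determinantal varieties.
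\end{itemize}
\end{theorem}

Neither half of $(*)$ can be dropped, and $(*)$ cannot be replaced by the existence of a Bialynicki-Birula cell decomposition.

\begin{theorem}\label{counter}
For suitable $n$ and $\beta$, the rational Chow groups of $\stack$ are infinite dimensional when $X$ is:
\begin{itemize}
\item[(a)] a certain smooth projective surface on which $B$ acts with a dense orbit and connected stabilizers;
\item[(b)] a certain non-normal projective toric surface;
\item[(c)] a certain smooth projective threefold on which a torus acts with finitely many fixed points.
\end{itemize}
\end{theorem}

Section 1 sets up the resolutions and the trees, and proves theorem \ref{examples}. The retraction is constructed in section 2. In section 3 we order the strata and compute their Chow groups. Section 4 contains the proofs of theorems \ref{main} and \ref{counter}.

{\bf Conventions.} We work over $\mathbb C$. Coefficients are rational unless stated otherwise. The stacks of finite type which occur are quotient stacks, and we use the Chow groups of \cite{EG}. For smooth stacks these are rings, with pullbacks along arbitrary morphisms. Homology means Borel--Moore homology of the coarse moduli space.

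\section{Preliminaries.}

This section gives the precise definitions of resolutions and decorated trees, and constructs elementary resolutions in the main examples.

\subsection{The orbits and their resolutions.} Each orbit $O$ is isomorphic to $\mathbb A^a\times(\cs)^b$ \cite{Ro}, so it is affine and has trivial Picard group. Fix a base point $o\in O$. Its stabilizer is connected and solvable, hence an extension of a torus by a unipotent group. Torsors over $O$ under such a group are trivial. We may therefore fix a morphism
\begin{equation}\label{section}
\sigma_O:O\to B\quad\text{with}\quad \sigma_O(y)\cdot o=y .
\end{equation}
This is how the connectedness of the stabilizers enters theorem \ref{main}.

A \emph{resolution} of $O$ consists of:
\begin{itemize}
\item a smooth projective $B$-variety $Z\supset O$ such that $Z\setminus O$ is a simple normal crossings divisor $D=\bigcup D_i$;
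\item an equivariant morphism $\nu:Z\to X$ extending the inclusion of $O$;
\item a finite partition of $Z$ into smooth irreducible locally closed invariant subsets, the \emph{pieces}. Each piece maps to a single orbit of $X$, and is either contained in or disjoint from each $D_i$. The pieces are numbered so that the union of the first $k$ is closed for all $k$.
\end{itemize}
The first two items are provided by functorial resolution of singularities \cite[Chapter 3]{Ko}. The third is obtained by Noetherian induction: every nonempty closed invariant subset of $Z$ has a nonempty open subset which can serve as a piece. Note that $O$ is one of the pieces, and that the $D_i$ generate $\mathrm{Pic}(Z)$.

\subsection{Decorated trees.} The \emph{flags} of a tree with legs are its legs and half edges. We write $F$ for the set of flags, and $n(v)$ for the number of flags at the vertex $v$. A \emph{decorated tree} $\Gamma$ is a finite tree with legs, $n$ of which are numbered, together with:
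\begin{itemize}
\item an orbit $O_v$ for each vertex $v$, whose resolution we denote by $Z_v$;
\item for each flag $h$ at $v$, a piece $S_h\subset Z_v$ and integers $m_{h,i}\geq0$, where $m_{h,i}>0$ exactly when $S_h\subset D_i$.
\end{itemize}
We call $h$ a \emph{contact flag} if $S_h\neq O_v$. We impose three conditions:
\begin{itemize}
\item for each edge $e=\{h,h'\}$, the pieces $S_h$ and $S_{h'}$ map to the same orbit $O_e$;
\item the unnumbered legs are contact flags, and a vertex without contact flags has $n(v)\geq3$;
\item for each vertex $v$ and each invertible function $\phi$ on $O_v$,
\begin{equation}\label{balance}
\sum_{h\text{ at }v}\ \sum_i m_{h,i}\,\mathrm{ord}_{D_i}(\phi)=0 .
\end{equation}
\end{itemize}
In particular, every vertex has a flag. The group $\AG$ consists of the automorphisms which preserve the decorations and fix the numbered legs.

The stack $\CG$ parametrizes collections of smooth rational curves $C_v$ with distinct points $x_h\in C_v$ indexed by the flags at $v$. The stack $\MG$ parametrizes, in addition, maps $f_v:C_v\to Z_v$ such that, scheme theoretically,
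\begin{equation}\label{contact}
f_v^{\star}D_i=\sum_{h\text{ at }v}m_{h,i}\,x_h,\qquad f_v(x_h)\in S_h,\qquad \nu f_v(x_h)=\nu f_{v'}(x_{h'}).
\end{equation}
The last condition is imposed for each edge $\{h,h'\}$ joining $v$ and $v'$. The first condition fixes the degree of $f_v$ against every line bundle, so $\MG\to\CG$ is representable and of finite type. The group $B$ acts on $\MG$ by translating all the $f_v$ at once.

As $O_v$ is affine, $\nu f_v$ is constant exactly when $v$ has no contact flag. Hence gluing the $\nu f_v$ and forgetting the unnumbered points gives a stable map to $X$. Conversely, a stable map over an algebraically closed field has a decorated tree, as described in the introduction; equation \eqref{balance} says that the divisor of $\phi\circ f_v$ has degree zero. A geometric point of $\MG$ is the same thing as a stable map together with an isomorphism of its tree with $\Gamma$.

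\subsection{Elementary resolutions.} Orbits are elementary, and so are products and retracts of elementary varieties. We obtain elementary resolutions from the Bott--Samelson construction. The pieces are similar to those of Deodhar \cite{De}.

\begin{lemma}\label{raise}
Let $X$ satisfy $(*)$. Let $P\supset B$ be a connected linear group with $P/B\cong\PP^1$, and write $P=B\sqcup BsB$, with $s$ normalizing a maximal torus of $B$. Suppose that the action of $B$ on an orbit closure $\overline O$ extends to $P$, and that $O'\subset\overline O$ is an orbit with
$$BsO'=O,\qquad \dim O=\dim O'+1.$$
If $O'$ has an elementary resolution $\nu':Z'\to X$, then so does $O$.
\end{lemma}

\begin{proof}
Put $Z=P\times_BZ'$ and $\nu[p,z]=p\,\nu'(z)$. The open set $BsB\times_BO'$ is irreducible, and maps equivariantly onto the orbit $O$, which has the same dimension. The stabilizers on $O$ are connected, so this map is an isomorphism. The complement consists of the fiber $Z'$ over the base point of $P/B$ and of the divisors $P\times_BD_i'$. It has simple normal crossings.

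On the fiber $Z'$ we keep the given pieces. Let $U_s\cong\mathbb A^1$ be the root subgroup of $B$ belonging to $s$. The rest of $Z$ is $U_s\times Z'$, with $\nu(u,z)=us\,\nu'(z)$. For a piece $S'\subset Z'$ and an orbit $O_2$, consider the invariant subset
\begin{equation}\label{newpiece}
U_s\times\{z\in S':s\,\nu'(z)\in O_2\}.
\end{equation}
We take the connected components of these subsets as the remaining pieces, ordered first by $S'$ and then by $\dim O_2$.

Let $O_1=B\cdot o_1$ be the image of $S'$, and let $S'_1$ be the fiber over $o_1$. By \eqref{section} we have $S'\cong O_1\times S_1'$ over $O_1$. So $S_1'$ is elementary, and \eqref{newpiece} is isomorphic to $U_s\times(O_1\cap s^{-1}O_2)\times S'_1$. Again by \eqref{section}, the middle factor is a retract of
$$\{b\in B:sb\cdot o_1\in O_2\}\cong(B\cap s^{-1}Bs)\times\{u\in U_s:su\cdot o_1\in O_2\}.$$
The first factor on the right is a connected solvable group. The second is a finite or an open subset of a line. Hence all the new pieces are elementary; in particular they are smooth and irreducible.
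\end{proof}

\begin{proof}[Proof of theorem \ref{examples}]
(i) The stabilizers contain maximal tori of $B$, so they are connected. Let $O$ be the Schubert cell of a minimal coset representative $w\neq1$, and choose a simple reflection $s$ with $sw<w$. Lemma \ref{raise} applies, with $P$ the minimal parabolic subgroup of $s$ and $O'$ the cell of $sw$. By induction we reach a point. In the Kac--Moody case, all the groups act on the varieties in question through finite dimensional quotients \cite[Section 7.1]{Ku}, and the argument is the same.

(ii) We use the following structure theory \cite{Kn}, \cite{Pa}. Let $G$ be the reductive group acting on $X$. Each $G$-orbit is a principal bundle over a flag variety $G/P'$, under a torus $A'$. The torus $A$ of the open orbit acts on all of $X$, commuting with $G$. It acts on each $G$-orbit through a surjection $A\to A'$. The kernel is connected, because the character lattice of $A'$ is the intersection of that of $A$ with a linear subspace.

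Let $B$ be a Borel subgroup of $G\times A$. Its orbits are the preimages of the Schubert cells of the various $G/P'$. A stabilizer is an extension of a stabilizer from (i) by $\ker(A\to A')$, so it is connected. Lemma \ref{raise} reduces us to the orbit over the zero dimensional cell. This is the torus $A'$, on which $B$ acts by translations. We resolve it by a smooth projective toric variety, with the torus orbits as pieces.

(iii) The action is $M\mapsto gMh^{-1}$, with $g$ and $h$ upper triangular. The orbits are those of the nonzero partial permutation matrices. The stabilizer of $[M]$ is $\cs\times\{(g,h):gM=Mh\}$. The second factor is open in a vector space, hence connected. Exchanging two adjacent rows or columns at a time, we pass from any orbit of rank $r$ to the orbit of the identity block of size $r$ in the upper right corner, in such a way that each step satisfies the hypotheses of lemma \ref{raise}; see \cite{So}. The closure of this last orbit is the projective space of upper triangular $r\times r$ blocks. Its boundary is a union of coordinate hyperplanes, so it is a resolution, with the orbits as pieces.

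(iv) Take products of the groups, of the resolutions and of the pieces. Passing to a closed invariant subset only discards some orbits.
\end{proof}

Items (1)--(4) of theorem \ref{main} apply to every projective spherical variety whose Borel stabilizers are connected. We do not know whether all of these have elementary resolutions.

\section{The contact spaces as retracts of jet spaces.}

In this section we fix a decorated tree $\Gamma$ and construct a retraction from a space of jets onto $\MG$. We deduce that $\MG$ is smooth and irreducible, and find its dimension.

\subsection{The jet spaces.} Let $N$ be larger than all the $m_{h,i}$. Let $\J_N\to\CG$ parametrize collections of maps $\gamma_h$ from the divisors $Nx_h\subset C_v$ to $Z_v$ such that
$$\gamma_h(x_h)\in S_h,\qquad \gamma_h^{-1}(D_i)=m_{h,i}\,x_h .$$
There is no condition at the edges. Restriction of maps gives $j:\MG\to\J_N$, and we also write $ev$ for the evaluation $\J_N\to S_\Gamma$.

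Choose a local parameter $t$ at $x_h$, and etale coordinates on $Z_v$ among which are equations for the $D_i$ containing $S_h$. Along $\gamma_h$, the equation of $D_i$ is $t^{m_{h,i}}$ times an arbitrary unit. The other coordinates are arbitrary truncated series, with constant terms determined by $\gamma_h(x_h)$. Consequently:
\begin{equation}\label{jets}
\J_N\to\CG\times S_\Gamma\ \text{ is locally trivial, with fiber }\ \prod_h(\cs)^{k_h}\times\mathbb A^{l_h}.
\end{equation}
Here $k_h$ is the number of $D_i$ containing $S_h$. The factors $\cs$ are the leading coefficients. They are nowhere zero sections of the line bundles
\begin{equation}\label{leading}
\mathbb L_h^{\otimes m_{h,i}}\otimes ev_h^{\star}\mathcal O(D_i),\qquad m_{h,i}>0,
\end{equation}
where $\mathbb L_h$ is the cotangent line at $x_h$. In particular $\J_N$ is smooth over $\CG$ and irreducible. The truncation maps are affine, and the limit $\J_\infty$ parametrizes formal arcs subject to the same conditions.

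\subsection{Factorization of loops.} Let $\Lambda$ be a $\mathbb C$-algebra. Let $x_1,\ldots,x_k$, with $k\geq1$, be disjoint sections of $\mathbb A^1_\Lambda\subset\PP^1_\Lambda$, and put $t_h=z-x_h$. We consider the rings
$$\OO=\prod_h\Lambda[[t_h]],\qquad \KK=\prod_h\Lambda((t_h)),\qquad Q=\Lambda[t_1^{-1},\ldots,t_k^{-1}].$$
Thus $Q\subset\KK$ is the ring of functions on the complement of the sections in $\PP^1_\Lambda$. Partial fractions give
\begin{equation}\label{partial}
\OO+Q=\KK,\qquad \OO\cap Q=\Lambda .
\end{equation}

\begin{lemma}\label{factor}
Let $g=(g_h)\in B(\KK)$. Assume that for each character $\chi$ of $B$ there are integers $a_h$ with sum zero such that $\chi(g_h)\in t_h^{a_h}\Lambda[[t_h]]^{\times}$. Then
$$g=b\,q\quad\text{with}\quad b\in B(\OO),\ q\in B(Q).$$
The factorization is unique up to $(b,q)\mapsto(bc^{-1},cq)$, where $c\in B(\Lambda)$.
\end{lemma}

\begin{proof}
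Uniqueness follows from \eqref{partial}, since $B$ is affine. Write $B=T\ltimes U$ with $T$ a torus and $U$ unipotent. When $\sum a_h=0$, the function $\prod t_h^{a_h}$ is a unit of $Q$. Applying this to a basis of the characters, we find $b_0\in T(\OO)$ and $q_0\in T(Q)$ with $b_0^{-1}gq_0^{-1}\in U(\KK)$.

Choose a normal series $U=U_0\supset U_1\supset\cdots$ with quotients $\mathbb G_a$. The maps $U_l\to\mathbb G_a$ have sections. By \eqref{partial}, an element of $U_l(\KK)$ can be moved into $U_{l+1}(\KK)$ by multiplying on the left by $U_l(\OO)$ and on the right by $U_l(Q)$. After finitely many steps we reach the identity.
\end{proof}

\subsection{The retraction.}

\begin{proposition}\label{retract}
For $N$ sufficiently large:
\begin{itemize}
\item[(i)] There are morphisms $\rho:\J_N\to\MG$ over $\CG$, and $\mu:\J_N\to B^F$, with
$$\rho\circ j=\mathrm{id},\qquad \mu\circ j=1,\qquad ev(\gamma)=\mu(\gamma)\cdot ev(\rho(\gamma)).$$
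\item[(ii)] The quotient map $[\MG/\AG]\to[\MG/(B\times\AG)]$ factors through the morphism $[\MG/\AG]\to[\J_N/\AG]$ induced by $j$.
\end{itemize}
\end{proposition}

\begin{proof}
A morphism from $\J_\infty$, or from $[\J_\infty/\AG]$, to a stack of finite presentation factors through a finite level \cite[Appendix B]{Ry}. So we may take $N=\infty$. Let $\gamma$ be a $\Lambda$-point of $\J_\infty$. Working etale locally, we may assume that the pointed curves $C_v$ are as in section 2.2, and that each arc lies in an affine coordinate chart.

We first treat one vertex $v$. The punctured arcs $\gamma_h$ at $v$ avoid the boundary, so we can define
$$g_h=\sigma_{O_v}\circ\gamma_h\in B\big(\Lambda((t_h))\big).$$
For a character $\chi$, the function $\phi=\chi\circ\sigma_{O_v}$ is invertible on $O_v$. Locally on $Z_v$ it is a unit times a monomial in the equations of the $D_i$. Hence $\chi(g_h)$ is a unit of $\Lambda[[t_h]]$ times $t_h^{a_h}$, where $a_h=\sum_im_{h,i}\,\mathrm{ord}_{D_i}(\phi)$. By \eqref{balance}, lemma \ref{factor} applies, and we obtain
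\begin{equation}\label{gbq}
g_h=b_h\,q_v\qquad\text{for all } h \text{ at } v.
\end{equation}
Let $o_v$ be the base point of $O_v$, and put $f_v=q_v\cdot o_v$. This is a map to $O_v$ from the complement of the points $x_h$ in $C_v$. Its expansion at $x_h$ is
\begin{equation}\label{expansion}
b_h^{-1}g_h\cdot o_v=b_h^{-1}\cdot\gamma_h ,
\end{equation}
which is an arc in $Z_v$ without poles. Therefore $f_v$ extends to a morphism $C_v\to Z_v$. To see this for arbitrary $\Lambda$, embed $Z_v$ in a projective space, and glue the pullbacks of $\mathcal O(1)$ and their generating sections by the Beauville--Laszlo lemma \cite{BL}. The $D_i$ and the $S_h$ are invariant. So \eqref{expansion} shows that $f_v$ satisfies the first two conditions in \eqref{contact}.

At each vertex, the factorization can still be changed by a constant $c_v\in B(\Lambda)$. We use this freedom to glue. For an edge $e=\{h,h'\}$, put $y_h=\nu\gamma_h(x_h)$ and $y_{h'}=\nu\gamma_{h'}(x_{h'})$. Both lie in $O_e$. We require that
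\begin{equation}\label{edge}
b_h(x_h)^{-1}\,\sigma_{O_e}(y_h)=b_{h'}(x_{h'})^{-1}\,\sigma_{O_e}(y_{h'})\quad\text{in } B(\Lambda).
\end{equation}
Applying both sides to the base point of $O_e$ and using \eqref{expansion}, we get the last condition in \eqref{contact}. The constants $c_v$ and $c_{v'}$ multiply the two sides of \eqref{edge} on the left. Since $\Gamma$ is a tree, the equations \eqref{gbq} and \eqref{edge} have a solution, and it is unique up to a single constant $c\in B(\Lambda)$.

The solutions thus form a $B$-torsor $\mathcal P\to\J_\infty$, equipped with a $B$-equivariant morphism $\mathcal P\to\MG$. The equations involve no coordinates on the curves, and the sections $\sigma_O$ depend only on the orbits. So the construction is global and $\AG$-equivariant. It defines
$$[\J_\infty/\AG]\to[\MG/(B\times\AG)].$$
Now suppose that $\gamma=j(f)$. Then $y_h=y_{h'}$ for every edge, and $b_h=1$, $q_v=\sigma_{O_v}\circ f_v$ is a solution. This is an $\AG$-equivariant section of $j^\star\mathcal P$, and the point of $\MG$ which it determines is $f$. This proves (ii).

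For (i), choose a flag $h_0$, and trivialize $\mathcal P$ by the condition $b_{h_0}(x_{h_0})=1$. Put $\rho(\gamma)=(f_v)$ and $\mu(\gamma)=(b_h(x_h))$. The solution just written for $\gamma=j(f)$ satisfies this normalization, which gives the first two identities. The third is \eqref{expansion}.
\end{proof}

Let $\delta_v$ be the degree of $f_v^\star T_{Z_v}(-\log D)$; it is determined by the contact orders. Let $\epsilon_h=\dim Z_v-k_h-\dim S_h$ be the codimension of $S_h$ in the intersection of the $D_i$ which contain it.

\begin{corollary}\label{smooth}
The stack $\MG$ is nonempty, irreducible and smooth over $\CG$. The evaluation $\MG\to[S_\Gamma/B^F]$ is smooth. Moreover,
\begin{equation}\label{dim}
\dim\MG=\sum_v\big(\dim O_v+\delta_v+n(v)-3\big)-\sum_h\epsilon_h-\sum_e\dim O_e .
\end{equation}
\end{corollary}

\begin{proof}
The first three properties pass from $\J_N$ to its retract; for smoothness, use the infinitesimal lifting criterion. Consider
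$$\alpha:B^F\times\MG\to S_\Gamma,\qquad \alpha(b,f)=b\cdot ev(f).$$
The composition $\alpha\circ(\mu,\rho)$ is the smooth morphism $\J_N\to S_\Gamma$, and $(\mu,\rho)$ sends $j(f)$ to $(1,f)$. So $\alpha$ is smooth at $(1,f)$, and by equivariance it is smooth everywhere. This is the second assertion.

For the dimension, fix a pointed curve $C_v$, and consider the maps $f_v$ satisfying the first two conditions in \eqref{contact}. They form a smooth scheme, by the case of a tree with one vertex. Its tangent space is $H^0(E_v)$, where $E_v\subset f_v^\star T_{Z_v}(-\log D)$ consists of the vector fields which are tangent to $S_h$ at each $x_h$. This bundle has rank $\dim O_v$ and degree $\delta_v-\sum_{h\text{ at }v}\epsilon_h$. The Lie algebra of $B$ gives sections which generate $E_v$ generically, so $H^1(E_v)=0$. Thus $h^0(E_v)$ is the sum of the rank and the degree. The curve contributes $n(v)-3$. Finally, an equivariant map from a smooth stack to the orbit $O_e$ is smooth. Attaching the vertices one at a time, we see that each edge imposes $\dim O_e$ conditions.
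\end{proof}

Since $\MG$ is connected, all its maps have the same homology class. We call it the \emph{class} of $\Gamma$.

\section{The decomposition of $\stack$.}

Let $\VG\subset\stack$ be the locus of maps with tree $\Gamma$. We first show that these loci can be added one at a time. We then determine their Chow groups and, for elementary resolutions, the weights in their cohomology.

\subsection{Filterability.} Fix an ample line bundle on each resolution, in order to measure degrees. Write $\#S$ for the position of a piece $S$ in the numbering. We attach to $\Gamma$ the vector
$$\ell(\Gamma)=\Big(-|\{\text{edges}\}|,\ \ \sum_v\dim O_v,\ \ \sum_v\deg f_v,\ \ |F|,\ \ \sum_h\#S_h\Big),$$
and we compare such vectors lexicographically.

\begin{lemma}\label{special}
Consider a family of stable maps over a discrete valuation ring, with a lift of its generic fiber to $\MG$. Let $\Gamma'$ be the tree of the geometric special fiber. Then $\ell(\Gamma')\leq\ell(\Gamma)$. If equality holds, the lift extends uniquely over the special fiber, and so $\Gamma'\cong\Gamma$.
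\end{lemma}

\begin{proof}
We examine the five entries in order, assuming each time that the earlier ones have not dropped.

The number of nodes cannot decrease. If it is constant, the normalization of the family is a disjoint union of $\PP^1$-bundles $\mathcal C_v$.

The special fiber of $\mathcal C_v$ maps to $\overline{O}_v$. So the second entry drops unless, for every $v$, its generic point maps to $O_v$.

In that case the rational map $f_v:\mathcal C_v\dashrightarrow Z_v$ restricts to the lift of the special map. Resolve its indeterminacy by blowing up. The degree on the generic fiber is the degree of this lift plus the contributions of the exceptional curves. If $f_v$ is not a morphism, one of these curves has positive degree, and the third entry drops.

If $f_v$ is a morphism, then $f_v^\star D_i$ does not contain the special fiber. It therefore equals $\sum m_{h,i}x_h$, where the $x_h$ have been extended to sections. The flags of $\Gamma'$ are exactly the specializations of the $x_h$. So the fourth entry drops unless these sections are disjoint.

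Finally, $f_v(x_h)$ specializes into $\overline S_h$, and the last entry drops unless it stays in $S_h$ for all $h$. If it does, we have constructed the required extension. It is unique, because the curves $\mathcal C_v$ are determined by the family, and the sections and maps by their generic fibers.
\end{proof}

\begin{proposition}\label{filter}
Only finitely many trees with $n$ numbered legs have class $\beta$. Order them by increasing $\ell$, breaking ties arbitrarily. Then the union of the first $k$ loci $\VG$ is closed for all $k$. With the reduced structure on $\VG$, the morphism $[\MG/\AG]\to\VG$ is finite and is an equivalence on geometric points. It induces an isomorphism of integral Chow groups.
\end{proposition}

\begin{proof}
Each $\VG$ is constructible, being the image of $\MG$. Every point of $\stack$, closed or not, lies in exactly one of them. By Noetherian induction, finitely many suffice to cover. The union of the first $k$ is constructible, and it is stable under specialization by lemma \ref{special}. So it is closed.

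We saw in section 1.2 that $[\MG/\AG]\to\VG$ is an equivalence on the groupoids of geometric points. It is thus representable and radicial. By lemma \ref{special} it is proper, hence finite. In characteristic zero it induces trivial extensions of residue fields after any base change. So it identifies cycles and rational equivalences.
\end{proof}

\subsection{The classes on the strata.} We use the following standard fact, which is proved by Noetherian induction and excision on the approximating spaces of \cite{EG}:
\begin{itemize}
\item[$(\dagger)$] Let $p$ be a flat representable morphism of quotient stacks, of constant relative dimension. If the fiber of $p$ over every field valued point is open in an affine space over that field, then $p^\star$ is surjective on integral Chow groups.
\end{itemize}

\begin{proposition}\label{chow}
\begin{itemize}
\item[(i)] The pullback from $[(\CG\times S_\Gamma)/\AG]$ to $[\MG/\AG]$ is surjective on integral Chow rings. If the pieces are elementary, the same holds for the pullback from $[\CG/\AG]$.
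\item[(ii)] The rational Chow groups of $\MG$ are spanned by the cycles $ev^{-1}(Y)$, where $Y\subset S_\Gamma$ runs over the closed subvarieties invariant under $B^F$. If the pieces are elementary, they are spanned by the fundamental class.
\end{itemize}
\end{proposition}

\begin{proof}
(i) A $B$-torsor over a field is trivial, and $B$ is open in an affine space. By $(\dagger)$, every class on $[\MG/\AG]$ comes from $[\MG/(B\times\AG)]$. By proposition \ref{retract}(ii), it then comes from $[\J_N/\AG]$.

Next, $(\dagger)$ applies to $[\J_N/\AG]\to[(\CG\times S_\Gamma)/\AG]$. Indeed, over a field valued point of the target, the flags form a finite etale scheme. By \eqref{jets}, the fiber is a product of Weil restrictions, from the residue fields of this scheme, of open subsets of affine spaces. Such a variety is again open in an affine space. This proves the first statement.

If the pieces are elementary, write each of them as a retract of an open subset of a vector space. The group $\AG$ permutes these vector spaces. So $[(\CG\times S_\Gamma)/\AG]$ is a retract, over $[\CG/\AG]$, of an open substack of a vector bundle. The second statement follows.

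(ii) The factor of $\CG$ at $v$ is open in an affine space if $n(v)\geq3$. It is the classifying stack of $\cs$ if $n(v)=2$, and of $\mathbb G_a\rtimes\cs$ if $n(v)=1$. Hence $A^\star(\CG\times S_\Gamma)$ is generated over $A^\star(S_\Gamma)$ by one class $\psi_h=c_1(\mathbb L_h)$ for each vertex with $n(v)\leq2$. Any flag $h$ at such a vertex will do, and we choose a contact flag. The bundles \eqref{leading} are trivial on $\MG$, so for a suitable $i$
$$\psi_h=-\frac1{m_{h,i}}\,ev_h^\star D_i .$$
The proof of (i), with $\AG$ replaced by the trivial group, now shows that $ev^\star:A^\star(S_\Gamma)\to A^\star(\MG)$ is surjective.

Since $B^F$ is connected and solvable, the Chow groups of $S_\Gamma$ are generated by the invariant closed subvarieties $Y$ \cite[Theorem 1]{FMSS}. By corollary \ref{smooth}, $ev^{-1}(Y)$ is reduced and represents $ev^\star[Y]$. If the pieces are elementary, then $A^\star(S_\Gamma)=\mathbb Q$.
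\end{proof}

\begin{lemma}\label{weights}
If the pieces are elementary, then $H^l([\MG/\AG])$ is pure of Hodge type $(l,l)$ for all $l$. Moreover, $H^1$ is spanned by the classes $d\log u$ of invertible functions $u$.
\end{lemma}

\begin{proof}
Both properties hold for complements of hyperplane arrangements, whose cohomology rings are generated by logarithmic forms. They pass to products and to retracts. They also pass to quotients by finite groups, by taking norms of invertible functions. So it suffices to check them for $\J_N$.

By \eqref{jets}, the stack $\J_N$ has the cohomology of the product of the $\cs$-torsors \eqref{leading}. As $\mathrm{Pic}(S_h)=0$, this product is $S_\Gamma\times\prod_v\mathcal T_v$, where $\mathcal T_v$ is a torus bundle over the factor of $\CG$ at $v$. If $n(v)\geq3$, then $\mathcal T_v$ is the product of $M_{0,n(v)}$ with a torus, which is an arrangement complement. Otherwise $\mathcal T_v$ is the quotient stack of $(\cs)^a$, with $a\geq1$, by $\cs$ or $\mathbb G_a\rtimes\cs$, acting through nontrivial characters. The invariant monomials map it to $(\cs)^{a-1}$, and this map is an isomorphism on rational cohomology.
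\end{proof}

\section{The tautology of the Chow classes.}

We now assemble the proof of the main result, and then show that its hypotheses are needed.

\subsection{Proof of theorem \ref{main}.} Items (1) and (2) are proposition \ref{filter} and corollary \ref{smooth}. Item (3) and the second statement in (5) follow from propositions \ref{filter} and \ref{chow}(i).

Let $M_k$ be the coarse space of the union of the first $k$ strata, and let $V=M_k\setminus M_{k-1}$ be that of the $k$-th stratum $\VG$. There is an exact sequence
\begin{equation}\label{excision}
A_i(M_{k-1})\to A_i(M_k)\to A_i(V)\to0 .
\end{equation}
The morphism $\MG\to\VG$ is finite and surjective, so it is surjective on rational Chow groups. By proposition \ref{chow}(ii), the group $A_i(V)$ is spanned by the images of the $ev^{-1}(Y)$. Their closures lie in $M_k$ and are tautological cycles. Item (4) follows by induction on $k$, and so does the first statement in (5).

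We prove (6) for each $M_k$, again by induction, following Totaro's argument for linear varieties \cite{T}. Let $d=\dim V$. By proposition \ref{filter} and Poincar\'e duality,
$$H_{2d-l}(V)\cong H^l([\MG/\AG])(d).$$
By lemma \ref{weights}, this group is of Hodge--Tate type and pure of weight $2l-2d$. The long exact sequence in homology shows that $H_\star(M_k)$ is of Hodge--Tate type as well. The weights of $H_j$ are always at least $-j$, so the same sequence gives
\begin{equation}\label{pure}
\mathrm{gr}^W_{-j}H_{j+1}(V)\xrightarrow{\ \partial\ }W_{-j}H_j(M_{k-1})\to W_{-j}H_j(M_k)\to W_{-j}H_j(V)\to0 .
\end{equation}
The last group vanishes unless $j=2d$, when it is spanned by the fundamental class. By proposition \ref{chow}(ii), the cycle map for $V$ is an isomorphism. Comparing \eqref{excision} with \eqref{pure}, we obtain the vanishing for odd $j$ and the surjectivity of the cycle map for $M_k$.

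Suppose that $\xi\in A_i(M_k)$ is homologous to zero. It vanishes on $V$, so it comes from some $\xi'\in A_i(M_{k-1})$, whose homology class lies in the image of $\partial$. The source of $\partial$ is zero unless $i=d-1$. In that case it is $H^1([\MG/\AG])$, which is spanned by classes $d\log u$. Each $u$ is a rational function on the closure of $V$, with divisor supported in $M_{k-1}$, and $\partial$ sends $d\log u$ to the class of this divisor, up to the usual normalization. By the inductive hypothesis, $\xi'$ is a combination of such divisors in $A_i(M_{k-1})$. They vanish in $A_i(M_k)$, so $\xi=0$. \qed

\subsection{Proof of theorem \ref{counter}.} We use the following criterion. Suppose that the coarse space of $\stack$, with its reduced structure, has an open subset $W'\times(\cs)^k$. Suppose also that $W'$ is smooth, of positive dimension, and has a smooth compactification $\overline{W'}$ with a nonzero holomorphic form of top degree. Then $A_k(\stack)$ is infinite dimensional. Indeed, this group surjects onto $A_0(W')$. If the latter had finite dimension, then $A_0(\overline{W'})$ would be supported on a proper closed subset. By the theorem of Mumford, in the form given in \cite{BS}, there would be no such form.

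(a) Let $X$ be the blowup of $\PP^2$ at six collinear points $p_i$. Let $E_i$ be the exceptional curves, and let $L$ be the strict transform of the line, so that $L^2=-5$. The group $B=\mathbb G_a^2\rtimes\cs$ of translations and dilations of the complement of the line acts on $X$. The stabilizers are $\cs$ on the open orbit, $\mathbb G_a\rtimes\cs$ on $E_i\setminus L$, and $B$ on $L$.

Take $n=0$ and $\beta=2L+\sum E_i$. Let $W$ be the locus of maps consisting of a smooth double cover of $L$, unramified over the $p_i$, with $E_i$ attached at one point over each $p_i$. For any subset $I$ of the indices, the class $2L+\sum_{i\in I}E_i$ is negative on $L$. So a map of this class with irreducible domain lands in $L$, and $I$ must be empty. Hence no node can be smoothed, and $W$ is open.

Choose an affine coordinate on $L$ for which the $p_i$ are finite. A point of $W$ is given by a cover $y^2=q$, with $\deg q\leq2$, and by square roots $y_i$ of the $q(p_i)$, up to the scaling $(q,y_i)\mapsto(\lambda^2q,\lambda y_i)$. By Lagrange interpolation, $W$ is birational to the surface in $\PP^5$ defined by
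$$\sum_{i=1}^6\frac{p_i^{\,l}\,y_i^2}{\prod_{i'\neq i}(p_i-p_{i'})}=0,\qquad l=0,1,2 .$$
At most two of the $y_i$ vanish at any point, so the Jacobian has rank $3$ by the Vandermonde determinant. This is a smooth K3 surface, and the criterion applies with $k=0$.

(b), (c) Let $a_0,a_1,w,w'$ be Cox coordinates on the Hirzebruch surface $\mathbb F_1$. Here $a_0$ and $a_1$ define fibers, $w$ defines the $(-1)$-curve $E$, and $w'$ defines a section disjoint from $E$. Consider the split $\PP^2$-bundle over $\mathbb F_1$ with fiber coordinates $x_0,x_1,x_2$, of classes $\zeta,\zeta,\zeta-E$. Inside it let
$$X=\{a_0x_0^2-a_1x_1^2=ww'x_2^2\}.$$
At any point of $\mathbb F_1$, those of the three coefficients which vanish are part of a system of local coordinates. Hence the threefold $X$ is smooth. A finite cover $T$ of the torus of $\mathbb F_1$ acts on $X$, scaling the three monomials equally. The fiber over each of the four fixed points of $\mathbb F_1$ is a double line. The torus acts on this line by a character whose square is the ratio of the two tangent weights of $\mathbb F_1$. So $T$ has eight fixed points on $X$.

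Let $\Sigma\subset X$ be the preimage of $E$, and put $u=a_1/a_0$. The surface $\Sigma$ is swept out by the lines $\{u=s^2,\ x_0=sx_1\}$, for $s\in\PP^1$, which we call rulings. Its normalization $\widetilde\Sigma$ is the corresponding $\PP^1$-bundle over the $s$-line. The map $\widetilde\Sigma\to\Sigma$ is an isomorphism away from the curve $L=\{x_0=x_1=0\}\cong E$, and over $L$ it is the double cover $u=s^2$. The torus moves $u$. The subtorus $T_0$ which fixes $u$ acts nontrivially on each ruling. So $\Sigma$ is a non-normal toric surface.

Take $n=10$. Let $W$ be the locus of the following maps to $\Sigma$, and let $\beta$ be their class:
\begin{itemize}
\item one component $C$ is a double cover of $L$, unramified over $u=0,\infty$;
\item ten further components are attached to $C$, at points $z_1,\ldots,z_{10}$, and map isomorphically onto rulings with parameters $s_i\neq0,\infty$;
\item the $i$-th of these carries the $i$-th marking, at a point of the open $T$-orbit.
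\end{itemize}
Then $\dim W=2+10+10$. We claim that $W$ is open. Take a family over a discrete valuation ring whose special fiber is in $W$, and assume after base change that the components of the generic fiber are geometrically irreducible. The component of the total space which contains $C$ is a normal surface. If it did not map into $L$, it would lift to $\widetilde\Sigma$, and $u$ would be a square on $C$. But $u$ has simple zeros on $C$. So this surface maps into $L$, and no node is smoothed. The other ten components remain rulings, and the remaining conditions are open. This proves the claim.

A map to $X$ of class $\beta$ projects to $\mathbb F_1$ with class $2E$, so it lands in $\Sigma$. Hence $W$ is also open in the space of stable maps to $X$.

To a point of $W$ we associate the genus one double cover $s^2=u$ of $C$. It has an involution $\iota$ and ten points $e_i=(z_i,s_i)$. We obtain a rational map
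$$W\dashrightarrow M_{1,11},\qquad\text{with markings}\quad e_1,\ldots,e_{10},\ \iota(e_1).$$
It is dominant. Indeed, for a general pointed curve, the pencil $|e_1+e_{11}|$ recovers $C$, and dividing its four branch points into two pairs gives a function $u$.

The torus $(\cs)^{11}$ acts on $W$ with finite generic stabilizer. One factor acts through a subgroup of $T$ which moves $u$, and ten copies of $T_0$ move the markings separately. The map to $M_{1,11}$ is invariant. By Rosenlicht's theorem, the coarse space of $W$ has an open subset $W'\times(\cs)^{11}$, with $W'$ smooth of dimension $11$ and dominating $M_{1,11}$. The cusp form of weight $12$ defines a nonzero holomorphic $11$-form on $\overline{\mathcal M}_{1,11}$; see \cite{GP}. Its pullback is a nonzero holomorphic form on $\overline{W'}$. The criterion applies with $k=11$, both to $\Sigma$ and to $X$. \qed

\end{document}
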